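\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\fG{\mathfrak G}
\def\fH{\mathfrak H}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Realizing symmetric posets: an equivariant universality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo and Liu asked when a poset with an action of a finite reflection group is the face poset of a polytope having that symmetry. We show that from dimension four on this problem is universal, for reflection groups and for every other finite group of isometries. Given $d\ge4$ and a finite group $\fG\subset O(d)$, every finite simplicial complex with a $\fG$-action is an equivariant retract of the realization space of a $\fG$-invariant cell decomposition of the $(d-1)$-sphere.

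As an application, the subgroups of $\fG$ that can be realized geometrically may form any family closed under conjugation and passage to subgroups. In particular, Mani's theorem on symmetric realizations of $3$-polytopes fails for every nontrivial finite group of isometries in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

A three-dimensional polytope can always be built so that it displays all the symmetry of its combinatorial type. This is Mani's refinement \cite{mani} of Steinitz's theorem. In higher dimensions a symmetric poset often comes first, and one then looks for a polytope with the same symmetry. Kapranov's permuto-associahedron \cite{kapranov}, realized by Reiner and Ziegler \cite{rz}, is a well-known case. Castillo and Liu \cite{cl} placed such constructions in a common framework. For a finite reflection group $\fG$ they study the \emph{symmetrization} $\fG(P)$, the convex hull of the $\fG$-translates of a polytope $P$, and they ask which $\fG$-symmetric posets are face posets of symmetrizations \cite[Section 6]{cl}.

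In this paper we determine how badly this can fail, even for a poset that is known to be polytopal and on which the group acts in the topologically correct way.

\begin{defn}
Let $\fG\subset O(d)$ be a finite group. A \emph{spherical $\fG$-poset} is the poset $\cF$ of cells of a $\fG$-invariant regular cell decomposition of the unit sphere in $\R^d$, with a minimum and a maximum adjoined. A \emph{realization} of $\cF$ is a $d$-polytope together with an isomorphism from $\cF$ to its face lattice. The \emph{realization space} $\cR(\cF)$ is the space of realizations modulo affine maps.
\end{defn}

The group $\fG$ acts on $\cR(\cF)$ by relabeling. A realization is fixed by a subgroup $\fH$ exactly when $\fH$ acts on it by affine maps, and hence by isometries in suitable coordinates. We call $\fH$ \emph{realizable} if such a realization exists. A \emph{primary set} is a subset of $\R^n$ defined by finitely many polynomial equations and strict inequalities with integer coefficients.

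\begin{thm}\label{thm:main}
Let $d\ge4$ and let $\fG\subset O(d)$ be finite. Let $\fG$ also act on $\R^n$ by permuting coordinates, and let $X\subseteq\R^n$ be an invariant primary set. Then there are a spherical $\fG$-poset $\cF$ and continuous $\fG$-equivariant maps
\[
X\xrightarrow{\ \iota\ }\cR(\cF)\xrightarrow{\ \pi\ }X,\qquad \pi\circ\iota=\mathrm{id}_X .
\]
Moreover, no cell of $\cF$ crosses the mirror of a reflection in $\fG$.
\end{thm}

Thus one poset simultaneously encodes every fixed set $X^{\fH}$ in its $\fH$-symmetric realizations. The realizable subgroups always form a family closed under conjugation and passage to subgroups. There is no other restriction.

\begin{cor}\label{cor:families}
Let $d\ge4$, let $\fG\subset O(d)$ be finite, and let $\cH$ be a nonempty family of subgroups of $\fG$ closed under conjugation and passage to subgroups. Then there is a $d$-polytope whose face lattice is a spherical $\fG$-poset for which a subgroup of $\fG$ is realizable if and only if it belongs to $\cH$.
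\end{cor}

For example, every proper subgroup of $\fG$ may be realizable while $\fG$ is not. If $\fG$ is not cyclic, each of its elements can then be realized by itself. At the other extreme, only the identity may be realizable. For reflection groups this happens among the posets with a compatible generating subposet considered in \cite{cl} (Corollary \ref{cor:reflection}).

Two lines of earlier work meet here. The first concerns symmetries that cannot be realized. Bokowski, Ewald and Kleinschmidt \cite{bek} found a $4$-polytope with such a symmetry of order two. Paffenholz \cite{paffenholz} gave an infinite family of $4$-dimensional examples derived from products of polygons, and Holleben and Yang \cite{hy} recently gave simplicial examples for the central symmetry in all dimensions $d\ge5$. Miyata \cite{miyata} treats related questions for oriented matroids. Each of these constructions concerns particular symmetries. On the positive side, every finite subgroup of $O(d)$, $d\ge3$, is both the geometric and the combinatorial symmetry group of some polytope \cite{ssw}. The second line consists of the universality theorems of Mn\"ev \cite{mnev} and of Richter-Gebert \cite{rg}. For the trivial group, Theorem \ref{thm:main} is a weak form of Richter-Gebert's theorem, since he obtains a stable equivalence where we obtain a retraction. Our proof does not use his theorem.

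We do borrow several ideas. As in \cite{mnev,rg}, polynomials are encoded by cross-ratios in the manner of von Staudt, and as in \cite{rg}, information is stored in points outside the polytope where lines spanned by edges meet. Rescaling a system so that all variables stay near one point is also a known device; see \cite{am}. Richter-Gebert assembles his polytopes by connected sums along a tree. That is unsuitable here, because the translates of a piece must communicate along cycles. We instead lay thin chains of prisms on a round sphere. Reflections cause a further difficulty, since a chain that reaches a mirror runs into its own image. We overcome it with an octahedron whose equator lies on the mirror: the two sides see a bend in the equator with opposite signs.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the tools. Section \ref{sec:networks} introduces networks, which are symmetric systems of incidence conditions. Section \ref{sec:polytope} turns a network into a poset. Section \ref{sec:realizing} proves Theorem \ref{thm:main} and its consequences.

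\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge4$ and $\fG\subset O(d)$ is finite.

\subsection{Spheres and caps}
Let $E=\R\oplus\R^d$, with $\fG$ acting trivially on the first summand, and let
\[
\langle x,y\rangle=-x_0y_0+x_1y_1+\dots+x_dy_d .
\]
A vector $x$ with $x_0>0$ represents the point $(x_1,\dots,x_d)/x_0$. We describe polytopes by such vectors. A linear functional \emph{exposes} a face if it vanishes on the vertices of that face and is negative on all other vertices.

Let $S=\{(1,v):|v|=1\}$. For $a\in S$, the functional $\langle a,\cdot\rangle$ is negative on the closed unit ball except at $a$. The tangent space of $S$ at $a$ is the Euclidean space $a^\perp/\R a$, of dimension $d-1\ge3$.

A subspace $L\subset E$ is \emph{tangent at $a$} if $L\subseteq a^\perp$ and $a\notin L$. If $\dim L=k$, then $S\cap L^\perp$ is a round $(d-1-k)$-sphere, cut out transversally, and $L$ is tangent at each of its points. Every $k$-dimensional subspace near $L$ is tangent at a point near $a$.

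For $\langle z,z\rangle>0$ put $S_z=S\cap z^\perp$. A \emph{$z$-cap} is a set $\{x\in S:\langle m,x\rangle\ge0\}$ with $\langle m,m\rangle>0$ and $\langle m,z\rangle=0$. Every small round ball in $S_z$ is the trace of a small $z$-cap, and two such caps meet if and only if their traces do.

\subsection{Mirrors and chambers}
A \emph{mirror} is the hyperplane fixed by a reflection in $\fG$. A set \emph{crosses} a mirror if it has points strictly on both sides. Let $\Omega\subseteq S$ be the set of points with trivial stabilizer. Fix a \emph{chamber} $D$, that is, a component of the complement of the mirrors in $S$. (If $\fG$ has no reflections, then $D=S$.) Put $\Omega_0=D\cap\Omega$. This set is connected, because it arises from $D$ by deleting finitely many subspheres of codimension at least two.

The reflections in the walls of $D$ generate a group that is transitive on the chambers \cite[Chapter 1]{humphreys}. Hence these reflections and the stabilizer $\fG_D$ together generate $\fG$. A generic point of the wall of a reflection $s$ has stabilizer $\{1,s\}$.

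\subsection{Two lemmas on polytopes}

\begin{lem}\label{lem:facets}
Let $\cC$ be a regular cell decomposition of the $(d-1)$-sphere whose cells are determined by their vertices. Label the vertices of a $d$-polytope $Q$ by those of $\cC$. If every maximal cell of $\cC$, with its face poset, is a facet of $Q$, then $\cC$ is the boundary complex of $Q$.
\end{lem}

\begin{proof}
Every ridge of one of these facets lies in a second one. Since the dual graph of $Q$ is connected, there are no other facets.
\end{proof}

\begin{lem}\label{lem:stellar}
Let $Q$ be a $\fG$-invariant $d$-polytope. Let $\cK$ be an invariant subcomplex of its boundary, containing all vertices and the empty face, no member of which crosses a mirror. Then there is a $\fG$-invariant $d$-polytope $Q'$ such that:
\begin{enumerate}
\item every member of $\cK$ is a face of $Q'$;
\item every proper face of $Q'$ is a join $K*\sigma$, where $K\in\cK$ and $\sigma$ is a possibly empty simplex on new vertices;
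\item no proper face of $Q'$ crosses a mirror.
\end{enumerate}
\end{lem}

\begin{proof}
Subdivide stellarly the proper faces outside $\cK$, in order of decreasing dimension. As in \cite{es}, each subdivision is realized by pushing the barycenter of the face slightly away from the barycenter of $Q$. When the faces of one dimension are treated, no two of them lie in a common facet. We may therefore push them all by the same small factor, which preserves the symmetry. This gives (1) and (2).

A face $K*\sigma$ crossing the mirror of $s$ has a fixed point of $s$ in its relative interior, so it is $s$-invariant. The vertices of $\sigma$ come from faces of different dimensions, so $s$ fixes each of them. The face $K$ is $s$-invariant and does not cross the mirror, so it lies in the mirror. Hence $K*\sigma$ lies in the mirror, a contradiction.
\end{proof}

\section{Symmetric networks}\label{sec:networks}

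\subsection{Networks and their solutions}
We start with a finite set of \emph{labels} on which $\fG$ acts freely, and an equivariant choice of a \emph{base vector} in $E$ for each label. We use the same letter for a label and its base vector, although different labels may have equal base vectors. An \emph{assignment} gives each label $z$ a nonzero vector $\hat z\in E$. An element $g\in\fG$ sends it to the assignment giving $gz$ the vector $g\hat z$. We impose conditions of the following kinds on assignments.

\begin{itemize}
\item A \emph{triple} consists of three labels whose base vectors are pairwise independent and satisfy a linear relation. It requires the assigned vectors to be pairwise independent and to satisfy a linear relation whose coefficients have the same signs.
\item A \emph{frame} consists of three labels with independent base vectors. It requires the assigned vectors to be independent.
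\item A \emph{weld} consists of labels $z$ and $sz$, where $s$ is a reflection fixing the base vector of $z$. It requires the two assigned vectors to be parallel.
\end{itemize}

A \emph{register} is a quadruple $\rho=(u,w,p,q)$ of labels such that $(u,w,p)$ and $(u,w,q)$ are triples. If $\hat p=\beta\hat u+\gamma\hat w$ and $\hat q=\beta'\hat u+\gamma'\hat w$, its \emph{value} is the cross-ratio
\begin{equation}\label{eq:value}
\val(\rho)=\frac{\beta'\gamma}{\beta\gamma'} .
\end{equation}
The value is unchanged by rescaling the vectors and by linear maps that are injective on their plane. It has the same sign as the \emph{base value}, which is computed from the base vectors.

\begin{defn}\label{def:gauge}
Let $a\in S$, and let $A,B,C\in a^\perp$ be independent modulo $a$. A \emph{gauge} at $a$ consists of eight labels whose base vectors are obtained by putting $t=0$ in
\begin{equation}\label{eq:gauge}
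\begin{aligned}
u&=A+B,& w&=A-B,& p&=A,& q&=A+tB,\\
z_1&=p+C,& z_2&=p-C,& z_3&=q-C,& z_4&=q+C,
\end{aligned}
\end{equation}
together with the triples $(u,w,p)$, $(u,w,q)$, $(z_1,z_2,p)$ and $(z_3,z_4,q)$. Its value $y$ is that of the register $(u,w,p,q)$. For the vectors \eqref{eq:gauge} it is $(1+t)/(1-t)$. We use two kinds of gauges.
\begin{itemize}
\item A \emph{positive gauge} has $a\in\Omega$. It requires $y>1$.
\item For a \emph{mirror gauge}, the stabilizer of $a$ is $\{1,s\}$ with $s$ a reflection, the vectors $A,C$ are fixed by $s$, and $B=a+\alpha$ with $s\alpha=-\alpha$. Its translate by $s$ is a mirror gauge with $-\alpha$ in place of $\alpha$. If the translate has value $y'$, the requirement is $\sign(y'-1)=-\sign(y-1)$.
\end{itemize}
\end{defn}

\begin{defn}
A \emph{network} is a set of labels as above with a finite $\fG$-invariant list of triples, frames, welds and gauges. We assume that each label lies in some triple and in at most one weld or gauge, and that the labels $z_1,\dots,z_4$ of a gauge occur in no condition outside it.

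A \emph{solution} is an assignment meeting all the requirements. It is \emph{standard} if welded labels have equal vectors, the vectors of each gauge are given by \eqref{eq:gauge} for some $|t|<1$, and a mirror gauge and its translate by $s$ have opposite parameters $t$.
\end{defn}

The base vectors meet every requirement except those of the positive gauges, where they give $y=1$.

\subsection{Layouts}
Each condition will be enforced at one or two points of $S$, called its \emph{sites}. Certain labels are \emph{marked} at each site.
\begin{itemize}
\item A triple has two sites and a frame has one. They are points of $\Omega$ at which the span of the three base vectors is tangent. The three labels are marked.
\item A weld $\{z,sz\}$ has two sites in $S_z$, each with stabilizer $\{1,s\}$. Both labels are marked.
\item The site of a gauge is $a$, and $z_1,\dots,z_4,u$ are marked. A mirror gauge and its translate by $s$ count as one condition, with ten marked labels.
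\end{itemize}

\begin{defn}
A \emph{layout} of a network is an equivariant choice of pairwise distinct sites, and of a component $U_z$ of $S_z\cap\Omega$ for each label $z$, called its \emph{sheet}, with the following properties.
\begin{enumerate}[label=(L\arabic*)]
\item If $z$ is marked at $a\in\Omega$, then $a\in U_z$. If $z$ is marked at a site $a$ on a mirror, then $U_z$ contains the points of $S_z$ near $a$ on one side of the mirror. For a label of a mirror gauge this is the side of $\alpha$.
\item The group acts freely on the sheets, and a welded label shares its sheet with no other label.
\item Labels with the same sheet are marked at no common site, except for the pairs $z_1,z_4$ and $z_2,z_3$ of a gauge. Such a pair shares its sheet with no third label.
\end{enumerate}
A register \emph{sits at} $a\in\Omega$ if $a$ lies in the sheets of its four labels.
\end{defn}

Conditions (L2) and (L3) will let us draw disjoint trees on the sheets when these are surfaces, that is, when $d=4$.

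Write $e_\infty=(1,0)$ and $e_y=(y,1)$ for $y\in\R$. A \emph{port} is a pair $(a,\varphi)$, where $\varphi:\R^2\to E$ is linear and injective and its image is tangent at $a$. Given a port, we name the label with base vector $\varphi(e_y)$ by $y$. The register $(\infty,0,1,y)$ then has base value $y$.

\begin{ex}\label{ex:pieces}
We use the following \emph{pieces}.
\begin{enumerate}
\item A single register at a port with $a\in\Omega_0$.
\item A \emph{product gate}: five labels $\infty,0,1,y_1,y_1y_2$ at such a port, with the registers
\[
(\infty,0,1,y_1),\qquad(\infty,0,y_1,y_1y_2),\qquad(\infty,0,1,y_1y_2).
\]
By \eqref{eq:value}, in every solution the third value is the product of the other two.
\item A \emph{complement gate}: labels $\infty,0,1,y$ at such a port, where $0<y<1$, with the registers $(\infty,0,1,y)$ and $(\infty,1,0,y)$. In every solution the two values add up to $1$.
\item A \emph{welded register}: a register of base value different from $1$, at a port with $a$ on a wall of $D$ and $\im\varphi$ in the mirror of that wall. Its four labels are welded to their translates by the reflection $s$ in the wall. In every solution $\val(\rho)=\val(s\rho)$.
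\item A positive gauge at a point of $\Omega_0$, or a mirror gauge on a wall of $D$ with $\alpha$ pointing into $D$.
\end{enumerate}
In (1)--(4), any nearby values satisfying the stated relation are attained by keeping $\varphi$ and changing the numbers $y,y_1,y_2$. In (5) we change $t$.
\end{ex}

\begin{lem}\label{lem:pieces}
Finitely many pieces, placed generically, form with their translates a network that has a layout in which each register of the chosen pieces sits at a point of $\Omega_0$.
\end{lem}

\begin{proof}
Consider a piece at $a$, and one of its labels $z$. If $a$ is on a wall, then $S_z$ is transverse to that wall. So in all cases the points of $S_z\cap\Omega_0$ near $a$ lie in one component of $S_z\cap\Omega$. We take it as the sheet.

The plane of a triple is tangent along a sphere through $a$ of dimension $d-3\ge1$. This sphere has infinitely many points of $\Omega_0$ near $a$. That is clear if $a\in\Omega_0$. If the plane lies in the mirror, the sphere is orthogonal to the mirror. The only other plane is $\lin(A,B)$ in a mirror gauge, and there every point $x\ne a$ of the sphere satisfies $\langle\alpha,x\rangle=-\langle a,x\rangle>0$. We choose the sites of the triples among these points, and the registers sit at such points. The sites of a weld are chosen near $a$ in the intersection of $S_z$ with the mirror, which also has dimension $d-3$. This gives (L1).

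An element of $\fG$ that preserves a generic line of $E$ is the identity. One that preserves a generic line in the mirror of $s$ is $1$ or $s$. Also, in a mirror gauge $su$ is parallel to neither $u$ nor $w$. So for a generic placement, two labels have the same sheet only if they belong to the same translate of a piece and have equal base vectors by construction. This gives (L2) and (L3).
\end{proof}

\subsection{Wires}
We connect the pieces by chains of perspectivities.

\begin{lem}\label{lem:wire}
In a network with a layout, let $\rho,\rho'$ be registers with the same base value that sit at points of $\Omega_0$. Then one can add labels, triples and frames, called a \emph{wire} from $\rho$ to $\rho'$, and extend the layout, so that:
\begin{enumerate}
\item every solution satisfies $\val(g\rho)=\val(g\rho')$ for all $g\in\fG$;
\item every assignment to the old labels that is near the base vectors, and satisfies the old triples and these equalities, extends to one satisfying the new conditions. The extension is continuous and equivariant, and it takes the base vectors to the base vectors.
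\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be the base value, and let $k$ run over the four symbols $\infty,0,1,y$. There are ports $(a,\varphi)$ and $(a',\varphi')$ such that the registers sit at $a$ and $a'$ and their base vectors are multiples of the $\varphi(e_k)$ and the $\varphi'(e_k)$. We claim that there are maps $\varphi=\varphi_0,\varphi_1,\dots,\varphi_N=\varphi'$ with
\begin{equation}\label{eq:step}
\varphi_j=\varphi_{j-1}+c_j\otimes\lambda_j,\qquad c_j\in E,\quad\lambda_j\in(\R^2)^*,
\end{equation}
such that $\im\varphi_{j-1}+\R c_j$ is three-dimensional and tangent at a point $a_j$, and such that any two consecutive points of $a,a_1,\dots,a_N,a'$ lie in an open round ball contained in $\Omega_0$.

The ports over $\Omega_0$ form a connected space, since $\Omega_0$ is connected and so is the space of independent pairs in $\R^{d-1}$. Join our two ports by a path. For a port $(b,\psi)$ on the path, choose $c$ so that $\im\psi+\R c$ is three-dimensional and tangent at $b$, and choose a basis of $E$ consisting of vectors close to $c$. The difference of two maps close to $\psi$ is a sum of $d+1$ terms $c_j\otimes\lambda_j$, where $c_j$ runs through this basis and the $\lambda_j$ are small. The corresponding points $a_j$ can be taken close to $b$. Compactness of the path proves the claim, with $N$ as large as we like and with $c_1,\dots,c_{d+1}$ a basis.

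These properties survive small perturbations. We perturb so that in addition:
\begin{itemize}
\item all $\lambda_j(e_k)$ are nonzero;
\item the translates of the vectors $c_j$, and of the vectors $\varphi_j(e_k)$ with $0<j<N$, are parallel neither to each other nor to old base vectors, except that $g\varphi_j(e_1)=g\varphi_j(e_y)$ if $y=1$;
\item the translates of the points $a_j$ are distinct from each other and from the old sites.
\end{itemize}
To see that this is possible, note that the tuples $(c_j,\lambda_j)$ with $\sum c_j\otimes\lambda_j=\varphi'-\varphi$ whose $c_j$ span $E$ form an affine bundle over a dense open subset of $E^N$. Each unwanted coincidence involves at most four steps. Choose $d+1$ consecutive steps avoiding them. On a dense open set their vectors $c_j$ form a basis, and their $\lambda_j$ can be used to solve the equation. The other pairs $(c_j,\lambda_j)$ are then free parameters, which build the chain inward from its two ends. For generic $\lambda_j$, the vectors introduced by such a step have the form $x+\mu c_j$, with $x$ already determined and $\mu\ne0$. Also $\langle c_j,a_j\rangle=0$. So a generic $c_j$ avoids every coincidence with earlier data. Within one step, if $g(x+\mu c)$ is parallel to $x'+\mu'c$ for all $c$, then $g=1$ and $\mu'x=\mu x'$. This is the stated exception.

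Now add the labels $c_j$, and the labels $\varphi_j(e_k)$ for $0<j<N$. Make each new quadruple a register. For $1\le j\le N$ add the four triples and the frame
\[
\bigl(\varphi_{j-1}(e_k),\,c_j,\,\varphi_j(e_k)\bigr),\qquad
\bigl(\varphi_{j-1}(e_\infty),\,\varphi_{j-1}(e_0),\,c_j\bigr),
\]
using the labels of $\rho$ and $\rho'$ at the two ends. Then add all translates. The site of the $j$th frame is $a_j$. The sites of the triples of step $j$, and of the register given by $\varphi_j$, are chosen generically near $a_j$. A round sphere meets a round ball in a connected set, so the sites of each label lie on a single sheet. The perturbation guarantees (L2) and (L3).

In a solution, the frame shows that the projection $E\to E/\R\hat c_j$ is injective on the plane of register $j-1$. By the triples, corresponding vectors of registers $j-1$ and $j$ have parallel nonzero images. Hence the two registers have the same value, which proves (1).

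For (2), let $\tilde y$ be the common new value. The new vectors of $\rho$ and $\rho'$ are multiples of the images of $e_\infty,e_0,e_1,e_{\tilde y}$ under maps $\tilde\varphi$ and $\tilde\varphi'$. These maps can be chosen continuously, equal to $\varphi$ and $\varphi'$ at the base vectors. Keep all $c_j$, keep $\lambda_j$ for $j>d+1$, and solve $\sum c_j\otimes\lambda_j=\tilde\varphi'-\tilde\varphi$ for $\lambda_1,\dots,\lambda_{d+1}$. Then \eqref{eq:step} gives the new vectors. Apply the translated rule to each translate of the wire.
\end{proof}

\section{From networks to posets}\label{sec:polytope}

The main result of this section is the following.

\begin{thm}\label{thm:network}
For every network with a layout there is a spherical $\fG$-poset $\cF$, no cell of which crosses a mirror, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every realization $Q$ of $\cF$ determines a solution, up to positive scaling of its vectors. The values $\val_Q(\rho)$ of the registers are continuous functions on $\cR(\cF)$, and $\val_{gQ}(g\rho)=\val_Q(\rho)$.
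\item Every standard solution sufficiently close to the base vectors determines a realization of $\cF$ with the same register values. This realization depends continuously and equivariantly on the solution.
\end{enumerate}
\end{thm}

We first build a symmetric polytope from the base vectors. We then prove (b), and finally (a).

\subsection{The shapes at the sites}
To each site $a$ we attach a finite list $T$ of vectors:
\begin{equation}\label{eq:shapes}
\begin{array}{l|l}
\text{condition}&T\\ \hline
\text{triple with }z_1+\kappa_2z_2+\kappa_3z_3=0&0,\ z_1,\ z_1+\kappa_2z_2\\
\text{frame }(z_1,z_2,z_3)&0,\ z_1,\ z_2,\ z_3\\
\text{weld }\{z,sz\}&0,\ z\\
\text{positive gauge}&-A,\ C,\ A+tB,\ -C,\ B\\
\text{mirror gauge}&-A,\ C,\ A+t\alpha,\ -C,\ a+\alpha,\ a-\alpha
\end{array}
\end{equation}
For now we use the base vectors and $t=0$. Then $T\subset a^\perp$. Modulo $a$, the list $T$ is the vertex set of a triangle, a tetrahedron, a segment, a square pyramid or an octahedron, respectively.

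Each label marked at $a$ \emph{marks} a directed edge of this shape, whose head minus tail is a positive multiple of the label. For the first three shapes this edge is unique. For a gauge, call the vertices $v_1,v_2,\dots$ in the order listed. Then $z_1,z_2,z_3,z_4,u$ mark
\[
v_1v_2,\quad v_1v_4,\quad v_2v_3,\quad v_4v_3,\quad v_1v_5,
\]
respectively. In a mirror gauge $sz_i$ marks the same edge as $z_i$, and $su$ marks $v_1v_6$.

A unit vector $\nu$ tangent to $S$ at $a$ \emph{selects} an edge if $\langle\nu,\cdot\rangle$ attains its maximum on $T$ exactly at the two ends of that edge.

\begin{lem}\label{lem:trees}
One can choose equivariantly, for each label $z$, a tree $\Gamma_z\subset S_z$ consisting of smooth arcs from a point of $U_z$, its \emph{hub}, to the sites where $z$ is marked, so that:
\begin{enumerate}
\item apart from its ends, $\Gamma_z$ lies in $U_z$ and contains no site;
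\item different trees meet only at common ends, where they have different directions;
\item the direction of $\Gamma_z$ at a site selects the edge marked by $z$.
\end{enumerate}
\end{lem}

\begin{proof}
The directions selecting the edge marked by $z$ form a nonempty open set of directions tangent to $S_z$. As $\dim S_z\ge2$, we can choose different ones for the labels at each site. At a site on a mirror we can choose them to point into the sheet. Indeed, for an edge in the mirror the open set is invariant under $s$, and a direction selecting $v_1v_5$ has positive inner product with $\alpha$. Draw short initial arcs in the chosen directions.

By (L2) we may work on one sheet from each orbit and then translate. On that sheet we join the initial arcs to the hubs one at a time, avoiding the other sites and what has already been drawn. This is immediate if $d\ge5$. If $d=4$, then by (L2) and (L3) the drawing is at each stage a forest, each tree of which has at most one point on the frontier of the sheet. Such a forest does not disconnect the sheet. The only exception is the arc to the second site of a weld, which we draw last.

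Trees on different spheres can meet only on the intersection of those spheres. Away from the sites, we may assume that each arc crosses this intersection transversally, in finitely many points. The intersection then has dimension $d-3\ge1$, so we can slide the crossing points along it. Since $\fG$ acts freely on $\Omega$, a small equivariant perturbation makes these points distinct.
\end{proof}

\subsection{A symmetric polytope}

\begin{lem}\label{lem:prisms}
There are $\varepsilon>0$ and a $\fG$-invariant $d$-polytope $Q_1$ with the following properties.
\begin{enumerate}
\item For each site $a$, the list $a+\varepsilon T$ is the vertex set of a face.
\item Each label $z$ has a family of directed edges, its \emph{$z$-edges}. They are the edges marked by $z$, and some edges from a vector $x$ to $x+\varepsilon z$. The latter share no vertex with each other, with the faces in \textup{(1)}, or with the edges of other labels.
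\item Each label $z$ has a family of $3$-faces that are triangular prisms whose lateral edges are $z$-edges. Every $z$-edge lies in one of them. Any two of them are joined by a sequence in which consecutive prisms have two $z$-edges in common, or each contain one of two fixed $z$-edges as described in the proof. No prism crosses a mirror.
\end{enumerate}
More precisely, the prisms of $z$ are divided into \emph{clusters}. Each cluster is connected under the relation of sharing two $z$-edges, and so is the set of clusters. All these choices are equivariant.
\end{lem}

\begin{proof}
\emph{Caps.} Suppose $\Gamma_z$ leaves the site $a$ in direction $\nu$, viewed as a vector with zeroth coordinate $0$. Take the $z$-cap given by $m=\nu+Ra$, with one large number $R$ for all labels and sites. These \emph{end caps} are small and congruent. Those at $a$ have $a$ on their boundaries, and their centers lie in different directions from $a$. The arc of $\Gamma_z$ leaves its end cap almost perpendicularly, near the boundary point opposite to $a$. So the exit point, and the rest of the arc, lie in no other end cap.

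Put a small $z$-cap around the hub. Cover the remaining part of each arc by a chain of much smaller $z$-caps that joins its end cap to the hub cap. We arrange that the boundaries of consecutive caps cross, and that any other two caps are disjoint unless they are end caps at the same site. No cap contains a site other than the one it was built from.

The boundaries of two consecutive $z$-caps meet $S_z$ in a common $(d-4)$-sphere. Choose two points on it. They lie in no third cap. Let $Y\subset S$ consist of these points, the sites, and a few orbits outside all caps to make $\conv Y$ full-dimensional. No point of $Y$ is interior to a cap. So the vector $m$ of each $z$-cap exposes a face $F\subset z^\perp$ of $\conv Y$. This face has at least three vertices, and the faces of consecutive caps share two.

\emph{Triangles.} For each such $F$ add the vector $x_F=b_F+\eta m$, where $b_F$ is the barycenter of $F$ and $\eta>0$ is small. It lies in $z^\perp$ and represents a point inside the unit ball. Let $e$ be an edge of $F$. Since $z\notin z^\perp$, some functional $h$ vanishes on $z$ and on $e$ and is negative on the other vertices of $F$. Put
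\[
f=\langle m,\cdot\rangle-\frac{\langle m,x_F\rangle}{h(x_F)}\,h .
\]
The coefficient of $h$ is positive and tends to $0$ with $\eta$. So for small $\eta$ the functional $f$ vanishes on $z$ and exposes the triangle $\conv(e,x_F)$ in the enlarged polytope. If $e$ contains a site, then $f$ is maximal on its list $T$ exactly at the edge marked by $z$. This holds because $\langle m,\cdot\rangle=\langle\nu,\cdot\rangle$ on $a^\perp$.

\emph{Prisms.} Replace each site $a$ by $a+\varepsilon T$. Replace every other vertex $x$ of a triangle constructed for $z$ by $x$ and $x+\varepsilon z$. Let $Q_1$ be the convex hull. For small $\varepsilon$, the functional $\langle a,\cdot\rangle$ exposes $a+\varepsilon T$.

The vertices of each triangle have become three $z$-edges. Their tails and $z$ are independent, so there is a functional $f_\varepsilon=f+O(\varepsilon)$ vanishing on the three edges. It is negative on all vertices that do not come from the triangle. If one tail is $a+\varepsilon\tau$, and $\tau'\in T$ is not on the marked edge, then
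\[
f_\varepsilon(a+\varepsilon\tau')=\varepsilon f_\varepsilon(\tau'-\tau)<0 .
\]
Hence the three edges span a face, which is a triangular prism.

The prisms coming from one face $F$ form a cluster. It is connected because the graph of $F$ is connected. The clusters of consecutive caps share two $z$-edges. Finally, all vertices of a prism lie in the open chamber containing $U_z$, except those of a marked edge at a mirror, which lie in its closure.
\end{proof}

Let $\cK$ consist of all vertices of $Q_1$, the prisms, the faces at the sites, and all their faces, with one exception: for a mirror gauge we include only the \emph{proper} faces of the octahedron. No member of $\cK$ crosses a mirror. Let $Q_2$ be the polytope given by Lemma \ref{lem:stellar}.

The base $K=v_1v_2v_3v_4$ of the pyramid of a positive gauge is a quadrilateral. Cut every such $K$ along $v_2v_4$, and cut each face $K*\sigma$ of $Q_2$ into the two corresponding simplices. This gives an invariant regular cell decomposition $\cC$ of the boundary of $Q_2$. In it, the pyramid has the face poset of a bipyramid over the triangle $v_2v_4v_5$. Projecting radially from the barycenter of $Q_2$, we obtain a spherical $\fG$-poset $\cF$, no cell of which crosses a mirror.

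\subsection{Realizing a solution}

\begin{proof}[Proof of Theorem \ref{thm:network}(b)]
Take a standard solution near the base vectors, and move the vertices of $Q_2$ as follows, keeping $\varepsilon$ fixed. At each site use $a+\varepsilon T$, with $T$ computed by \eqref{eq:shapes} from the new vectors and the new parameter $t$. Replace each $x+\varepsilon z$ by $x+\varepsilon\hat z$. Leave the other vertices in place. For a mirror gauge, the data $(\alpha,t)$ and $(-\alpha,-t)$ give the same six vertices, so the rule is consistent.

We want $\hat z$ to lie in the span of every $z$-edge. This is immediate except for the labels $z_3,z_4$ of a mirror gauge. There
\[
\frac{v_3-v_2}{\varepsilon}+tv_2=\hat q-(1-t\varepsilon)C,\qquad
\frac{v_3-v_4}{\varepsilon}+tv_4=\hat q+(1-t\varepsilon)C .
\]
So before moving the vertices we replace $\hat z_3$ and $\hat z_4$ by these two vectors, in every mirror gauge. The triple $(z_3,z_4,q)$ still holds, and no other triple and no register is affected.

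Each prism remains a prism, because its lateral edges lie on lines through one point. Simplices remain simplices. The five vertices of a positive gauge stay in $\lin(a,A,B,C)$ and satisfy
\begin{equation}\label{eq:fold}
v_1+v_3=(1-t/2)(v_2+v_4)+tv_5,\qquad t>0 .
\end{equation}
So they form a bipyramid over $v_2v_4v_5$.

Consider a facet $K*\sigma$ of $Q_2$. If $K$ is not the base of one of the pyramids, its dimension has not changed. The moved facet therefore spans a hyperplane near the old one, with all other vertices strictly on one side. It is thus a facet, and it has the face poset prescribed by $\cC$.

If $K$ is the base of a pyramid, then $v_5$ is not in $K*\sigma$. Take a functional near the one exposing $K*\sigma$ that vanishes on $\sigma$, on $v_2$ and $v_4$, and on one of $v_1,v_3$. It is negative on $v_5$, so by \eqref{eq:fold} it is negative on the other of $v_1,v_3$. Hence both halves of $K*\sigma$ are facets.

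By Lemma \ref{lem:facets} we have a realization of $\cF$. The formulas are continuous and equivariant. The solution read off below assigns to $z$ the common point of the lines of the $z$-edges, so the register values are the given ones.
\end{proof}

\subsection{Reading a realization}
We now consider an arbitrary realization, which need not be close to $Q_2$.

\begin{proof}[Proof of Theorem \ref{thm:network}(a)]
The lines spanned by the lateral edges of a triangular prism are pairwise coplanar and not all coplanar. So they pass through one projective point. Two distinct edge lines determine that point. It is therefore the same for all prisms in a cluster of $z$, and then for all clusters of $z$.

Suppose that $z$-edges from $v$ to $v'$ and from $w$ to $w'$ are opposite sides of a quadrilateral of a prism. Its diagonals cross, which gives a relation $\beta v'-\gamma v=\beta'w'-\gamma'w$ with positive coefficients. So the common point has a representative $\hat z$, unique up to positive scaling, such that
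\begin{equation}\label{eq:virtual}
\hat z=\beta\cdot(\text{head})-\gamma\cdot(\text{tail}),\qquad\beta,\gamma>0,
\end{equation}
for every $z$-edge, with coefficients depending on the edge. We check that this assignment is a solution. The remaining assertions of (a) are then clear.

\emph{Triples.} The three vectors lie in the spans of two different triangular faces, so they are dependent. By \eqref{eq:virtual} they are pairwise independent. Change their signs so that the edges of one triangle are directed cyclically. Comparing coefficients at its three vertices shows that the relation then has coefficients of a single sign. The same is true of the base vectors, so the signs agree.

\emph{Frames and welds.} The vectors of a frame are independent by \eqref{eq:virtual}, because the vertices of a tetrahedron are independent. The two vectors of a weld both lie on two distinct edge lines, so they are parallel.

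\emph{Gauges.} Put $L=\lin(v_1,v_2,v_4)$. Then $\hat z_1,\hat z_2\in L$, and so $\hat p\in L$. Modulo $L$, the vectors $\hat z_3$ and $\hat z_4$ are positive multiples of $v_3$, and hence so is $\hat q$. Modulo $L$, the vector $\hat u$ is a positive multiple of $v_5$. In the notation of \eqref{eq:value} all four coefficients are positive, and
\[
\hat q=\frac{\gamma'}{\gamma}\,\hat p+\frac{\beta\gamma'}{\gamma}\,(y-1)\,\hat u .
\]
Therefore
\begin{equation}\label{eq:bend}
v_3\equiv\delta v_5\pmod L,\qquad\sign\delta=\sign(y-1).
\end{equation}

For a positive gauge, $v_1v_2v_4$ is a face. Applying a functional that exposes it to \eqref{eq:bend} gives $\delta>0$, as required.

For a mirror gauge we also have $v_3\equiv\delta'v_6$ modulo $L$, where $\sign\delta'=\sign(y'-1)$. Let $f_5$ and $f_6$ expose the triangles $v_1v_2v_5$ and $v_1v_2v_6$. Neither triangle has $v_4$ in its span, so $v_5,v_6\notin L$. Hence $\delta=0$ if and only if $\delta'=0$. If $\delta\delta'>0$, then
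\[
v_5-\lambda v_6\equiv\kappa v_4\pmod{\lin(v_1,v_2)}
\]
for some $\lambda>0$ and $\kappa\in\R$. Applying $f_5$ gives $\kappa<0$, while applying $f_6$ gives $\kappa>0$. This contradiction shows that $\sign\delta'=-\sign\delta$.
\end{proof}

\section{Realizing a symmetric set}\label{sec:realizing}

\subsection{Proof of the main theorem}
We write the action on $\R^n$ as $(gx)_{g(i)}=x_i$, and we add an index $0$ fixed by $\fG$.

\subsubsection*{Step I: Moving the set close to a fixed point}
Discard any equation $0=0$ from the description of $X$, replace any inequality $0>0$ by $-1>0$, and add the inequality $1>0$. For each polynomial $f$ in the description put
\[
F(\xi_0,\dots,\xi_n)=\xi_0\,(\xi_0-2)^{1+\deg f}\,
f\!\left(\frac{\xi_1-2}{\xi_0-2},\dots,\frac{\xi_n-2}{\xi_0-2}\right).
\]
Let $\widetilde X$ be the set of $\xi\in\R_{>0}^{n+1}$ satisfying the corresponding conditions $F=0$ or $F>0$. The inequality $1>0$ becomes $\xi_0>2$. So a positive vector $\xi$ lies in $\widetilde X$ exactly when $\xi_0>2$ and the point $x$ with $x_i=(\xi_i-2)/(\xi_0-2)$ lies in $X$. The equivariant map $\xi\mapsto x$ has the equivariant section
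\begin{equation}\label{eq:section}
\xi_0=2+\tau,\qquad\xi_i=2+\tau x_i,\qquad\tau=\frac{\eta}{1+|x|^2}.
\end{equation}
For small $\eta>0$ its image is as close as we like to the point $\mathbf 2=(2,\dots,2)$.

Each $F$ is a nonzero integer polynomial without constant term that vanishes at $\mathbf 2$. So $F=F^+-F^-$, where $F^+$ and $F^-$ are built from the variables by additions and multiplications, and $F^+(\mathbf 2)=F^-(\mathbf 2)>0$.

\subsubsection*{Step II: The network}
Take registers $\rho_0,\dots,\rho_n$ of base value $2$. A product gate, with wires to its registers, computes products and quotients. A sum $c=a+b$ is expressed by $c\,r=a$, $c\,r'=b$ and $r+r'=1$, which takes two product gates and a complement gate. We give every register the base value obtained by computing at $\xi=\mathbf 2$. All base values are positive, and hence so are all values in all solutions.

Using Lemmas \ref{lem:pieces} and \ref{lem:wire}, build a network with a layout that does the following, where $\xi_i=\val(\rho_i)$.
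\begin{enumerate}[label=(\roman*)]
\item For each equation it computes $F^+$ and $F^-$ and joins them by a wire. For each inequality it computes $F^+/F^-$ and wires it to a positive gauge.
\item For each $g\in\fG_D\setminus\{1\}$ and each $i$, it has a wire from $g\rho_i$ to $\rho_{g(i)}$. Both registers sit in $\Omega_0$.
\item For each reflection $s$ in a wall of $D$ and each $i$, it computes $\xi_i+\xi_{s(i)}$ and $\xi_i\xi_{s(i)}$ and wires them to two welded registers on that wall. It also computes $\xi_i/\xi_{s(i)}$ and wires it to a mirror gauge on that wall.
\end{enumerate}
The welded registers have base value $4$ and the gauges have base value $1$, as Example \ref{ex:pieces} requires. Let $\cF$ be the poset given by Theorem \ref{thm:network}.

\subsubsection*{Step III: The two maps}
Consider any solution. By (i), $\xi\in\widetilde X$. We claim that
\begin{equation}\label{eq:equivariance}
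\val(g\rho_i)=\xi_{g(i)}\qquad\text{for all }g\in\fG\text{ and all }i.
\end{equation}
For $g\in\fG_D$ this is (ii). Let $s$ be a reflection in a wall of $D$. Let $a,b,a',b'$ be the values of $\rho_i,\rho_{s(i)},s\rho_i,s\rho_{s(i)}$. The welded registers give $a+b=a'+b'$ and $ab=a'b'$, so $(a',b')$ equals $(b,a)$ or $(a,b)$. In the second case the mirror gauge gives
\[
\sign(a/b-1)=-\sign(a/b-1),
\]
so $a=b$. In both cases $a'=b$, which is \eqref{eq:equivariance} for $s$.

Translates of solutions are solutions. Hence $\val(hg\rho_i)=\val(h\rho_{g(i)})$ for every $h\in\fG$ and each of these generators $g$. Now \eqref{eq:equivariance} follows by induction on word length.

By Theorem \ref{thm:network}(a), each $Q\in\cR(\cF)$ gives a point $\xi(Q)\in\widetilde X$ that depends continuously on $Q$. By \eqref{eq:equivariance},
\[
\xi(gQ)_i=\val_Q(g^{-1}\rho_i)=\xi(Q)_{g^{-1}(i)},
\]
so this map is equivariant. Let $\pi$ be its composition with $\widetilde X\to X$.

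Conversely, let $\xi\in\widetilde X$ be close to $\mathbf 2$. Give $g\rho_i$ the value $\xi_{g(i)}$, and give each translate of a piece the values computed from these. The two ends of every wire then have equal values. The positive gauges have values greater than $1$, because $\widetilde X$ is invariant. A welded register and its translate by $s$ have equal values. A mirror gauge and its translate by $s$ have reciprocal values, and so they have opposite parameters $t=(y-1)/(y+1)$.

Assign vectors to the pieces as in Example \ref{ex:pieces}, and extend to the wires by Lemma \ref{lem:wire}(2). The result is a standard solution. It depends continuously and equivariantly on $\xi$, and it tends to the base vectors as $\xi\to\mathbf 2$. By Theorem \ref{thm:network}(b) it gives a realization $Q$ with $\xi(Q)=\xi$. Composing with \eqref{eq:section} for a small $\eta$ defines $\iota$, and $\pi\circ\iota=\mathrm{id}_X$. This proves Theorem \ref{thm:main}.\qed

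\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:families}]
Let $\fG$ act on $\R^{\fG}$ by the regular representation, and define $X$ by the inequalities
\[
\sum_{h\in\fH}|hx-x|^2>0\qquad\text{for all subgroups }\fH\notin\cH .
\]
Then $X$ is invariant, and no subgroup outside $\cH$ fixes a point of $X$. For $\fH\in\cH$, the indicator vector of $\fH$ has stabilizer $\fH$ and lies in $X$. By Theorem \ref{thm:main}, a subgroup has a fixed point in $\cR(\cF)$ if and only if it has one in $X$. The trivial subgroup belongs to $\cH$, so $\cF$ is the face lattice of a polytope.
\end{proof}

\begin{cor}
Every finite simplicial complex $\Delta$ with a simplicial $\fG$-action is an equivariant retract of $\cR(\cF)$ for some spherical $\fG$-poset $\cF$.
\end{cor}

\begin{proof}
Index the coordinates by the vertices of $\Delta$. Define $X$ by $\sum x_i^2=1$ and by $\prod_{i\in N}x_i=0$ for every nonface $N$. Squaring the coordinates maps $X$ equivariantly onto the standard realization of $\Delta$, and taking square roots gives an equivariant section. Now apply Theorem \ref{thm:main}.
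\end{proof}

We return to reflection groups. The recipe of Castillo and Liu starts from a symmetric poset whose dual has a \emph{$\fG$-compatible generating subposet} \cite[Sections 2 and 6]{cl}. This is a set of orbit representatives whose order relations translate to all the order relations, and whose stabilizers are stabilizers of faces of the fundamental chamber. As in \cite{cl}, we omit the empty face here.

\begin{cor}\label{cor:reflection}
Let $\fG$ be a finite reflection group of rank $d\ge4$. There is a $d$-polytope whose face poset is $\fG$-symmetric, and whose dual poset has a $\fG$-compatible generating subposet, such that no element $g\ne1$ of $\fG$ is induced by an affine map of any realization. In particular, this poset is not equivariantly isomorphic to the face poset of any symmetrization $\fG(P)$.
\end{cor}

\begin{proof}
Let $\cF$ be the poset constructed for Corollary \ref{cor:families} with $\cH=\{1\}$, and take the polar of one of its realizations. Polarity about the barycenter preserves the realizability of every symmetry. No cell of $\cF$ crosses a mirror, and the closed fundamental chamber meets every orbit exactly once. So the cells in that chamber, together with the empty cell, form a generating subposet. The stabilizer of such a cell fixes it pointwise, and hence equals the stabilizer of the smallest face of the chamber containing it \cite[Section 1.12]{humphreys}.
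\end{proof}

Our polytopes rely on their prisms, and we have not described the fibers of $\pi$. We end with two questions.

\begin{ques}
Does Corollary \ref{cor:families} hold for simplicial polytopes?
\end{ques}

\begin{ques}
Can $\cF$ in Theorem \ref{thm:main} be chosen so that $\pi$ is an equivariant homotopy equivalence?
\end{ques}

\end{document}
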